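\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}

\begin{document}

\title{A short proof of the stability of optimal spherical codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\"or\"oczky and Glazyrin proved that the kissing configurations of the lattice $E_8$ and of the Leech lattice are stable with a linear error term. We give one short proof for both codes, in which a second positive definite polynomial replaces the analysis of subconfigurations. The Lipschitz constants drop from $10^{206}$ and $10^{3120}$ to $6\cdot10^{9}$ and $4\cdot 10^{18}$. The argument extends to all full-dimensional sharp codes.
\end{abstract}

\section{Definitions and main results}

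Let $d,N\geq 2$ and $-1\leq s<1$. A $(d,N,s)$-code is a set of $N$ points of the unit sphere $\mathbb{S}^{d-1}$ in which distinct points have dot product at most $s$. Scaled to unit length, the minimal vectors of $E_8$ form an $(8,240,1/2)$-code, and those of the Leech lattice form a $(24,196560,1/2)$-code. Odlyzko and Sloane \cite{OS} and Levenshtein \cite{Lev79} showed that these cardinalities are maximal. By Bannai and Sloane \cite{BS}, each of the two codes is determined by its parameters up to isometry. Our subject is the stability version of these facts, due to B\"or\"oczky and Glazyrin \cite{BG}.

\begin{definition}
A code $\{x_1,\ldots,x_N\}$ is within $\delta$ of a code $\{y_1,\ldots,y_N\}$ if, after renumbering, some isometry $U$ of $\mathbb{S}^{d-1}$ brings each $x_i$ to spherical distance at most $\delta$ from $y_i$.
\end{definition}

We identify a code with the matrix $X$ whose columns are its points $x_i$, and write $G=X^TX=(t_{ij})$ for its Gram matrix. The norm $\|\cdot\|$ is the Euclidean norm for vectors and the Frobenius norm for matrices. Sums over pairs of indices run over ordered pairs.

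The Gegenbauer polynomials for $\mathbb{S}^{d-1}$ are given by $Q_0=1$, $Q_1=t$ and
$$(l+d-2)Q_{l+1}=(2l+d-2)\,t\,Q_l-l\,Q_{l-1},\qquad l\geq 1.$$
They satisfy $Q_l(1)=1$ and are orthogonal for the probability measure $\mu$ on $[-1,1]$ proportional to $(1-t^2)^{(d-3)/2}dt$. For a polynomial $h$ we write $h=\sum_l h_lQ_l$. By Schoenberg's theorem \cite{Sch}, the matrix $(Q_l(t_{ij}))_{i,j}$ is positive semi-definite for every code and every $l$. In particular,
$$M_l:=\sum_{i,j}Q_l(t_{ij})\geq 0.$$
The linear programming bound of Delsarte, Goethals and Seidel \cite{DGS} comes from the following identity.

\begin{theorem}\label{thm:lp}
If $f$ is a polynomial with $f_0=1$, then every code with $n$ points satisfies
$$\sum_{i\neq j}f(t_{ij})=n\,(n-f(1))+\sum_{l\geq 1}f_lM_l.$$
\end{theorem}

\begin{proof}
Both sides equal $\sum_{i,j}f(t_{ij})-nf(1)$.
\end{proof}

\begin{definition}\label{def:tight}
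A $(d,N,s)$-code is Delsarte-tight, with polynomial $f$, if $f_0=1$, all $f_l\geq 0$, $f\leq 0$ on $[-1,s]$, and $f(1)=N$.
\end{definition}

The general stability statement of \cite{BG} is as follows. We have added the hypothesis $N>d$, which only excludes lower-dimensional regular simplices; see the remark in Section \ref{sect:factor}.

\begin{theorem}[Weak stability of Delsarte-tight codes]\label{thm:weak}
Suppose that a Delsarte-tight $(d,N,s)$-code with $N>d$ exists, and let $m$ be the largest multiplicity of a root of its polynomial. There is a constant $C$ such that, for all small $\varepsilon>0$, no $(d,N+1,s+\varepsilon)$-code exists and every $(d,N,s+\varepsilon)$-code is within $C\varepsilon^{1/m}$ of a $(d,N,s)$-code.
\end{theorem}

For the two kissing configurations, $m=2$. The main result of \cite{BG} is that the error is nevertheless linear in $\varepsilon$. We prove it in the following form.

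\begin{theorem}[Strong stability in dimensions 8 and 24]\label{thm:main}
Let $(d,N)$ be $(8,240)$ or $(24,196560)$, and let $0<\varepsilon\leq N^{-7}$. Then no $(d,N+1,1/2+\varepsilon)$-code exists, and every $(d,N,1/2+\varepsilon)$-code is within $400N^3\varepsilon$ of the $(d,N,1/2)$-code.
\end{theorem}

Thus one may take the Lipschitz constants $C_8=6\cdot 10^9$ and $C_{24}=4\cdot 10^{18}$. The values in \cite{BG} are $10^{206}$ and $10^{3120}$, for $\varepsilon$ below a threshold smaller than $(N!)^{-2}$.

As in \cite{BG}, we begin by rounding the dot products to roots of $f$. Cohn and Kumar \cite{CK09} used this step earlier for codes coming from lattices. The difficulty is that the rounding gives only an $O(\sqrt{\varepsilon})$ error at the double roots. In \cite{BG} these roots are handled one at a time and separately in each dimension, using embedded cross-polytopes and the $(22,275,1/6)$-code. Another route is infinitesimal jamming, which together with uniqueness and compactness gives a linear bound with unspecified constants. Cohn, Jiao, Kumar and Torquato \cite{CJKT} established this property for many kissing configurations, in the case of $E_8$ through embedded root systems $A_2$ and $D_4$.

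Our proof uses no subconfigurations and treats all double roots at once. Schoenberg's theorem, applied to a second polynomial $g$, shows that the first-order contribution of the root $1/2$ to the identity of Theorem \ref{thm:lp} is at most $f_1M_1$. What remains has order $\varepsilon^2$. The matrix defined by $g$ plays the role of a positive semi-definite stress matrix, a tool that goes back to Connelly \cite{Con}.

Following Cohn and Kumar \cite{CK07}, call a code sharp if exactly $r+1$ dot products occur between its distinct points and $M_1=\ldots=M_{2r+1}=0$. The same argument applies to these codes.

\begin{theorem}[Strong stability of sharp codes]\label{thm:sharp}
If $\mathbb{S}^{d-1}$ contains a sharp code with $N>d$ points and largest dot product $s$, then the conclusion of Theorem \ref{thm:weak} holds with $C\varepsilon$ in place of $C\varepsilon^{1/m}$.
\end{theorem}

For the simplex, the cross-polytope and the icosahedron, and also for the 600-cell, which is not sharp, strong stability was proved by B\"or\"oczky, B\"or\"oczky, Glazyrin and Kov\'acs \cite{BBGK}. We have not found the general statement in the literature.

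Section \ref{sect:Gram} treats Gram matrices, and Section \ref{sect:factor} passes from Gram matrices to points and proves Theorem \ref{thm:weak}. Theorem \ref{thm:main} is proved in Section \ref{sect:main}, which needs only Lemmas \ref{lem:sum} and \ref{lem:factor} from those two sections. Section \ref{sect:sharp} contains the extension to sharp codes.

\section{Weak stability of Gram matrices}\label{sect:Gram}

In this section $f$ is the polynomial of a Delsarte-tight $(d,N,s)$-code. The two lemmas are a shortened form of \cite[Section 2]{BG}.

\begin{lemma}\label{lem:sum}
Let $\varepsilon\geq0$ and $0\leq\eta<1/N$, and suppose that $f\leq\eta$ on $[-1,s+\varepsilon]$. Then no $(d,N+1,s+\varepsilon)$-code exists, and every $(d,N,s+\varepsilon)$-code satisfies
\begin{equation}\label{eq:sum}
\sum_{l\geq1}f_lM_l=\sum_{i\neq j}f(t_{ij})\leq\sum_{i\neq j}|f(t_{ij})|\leq 2N^2\eta.
\end{equation}
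\end{lemma}

\begin{proof}
For $n=N+1$, Theorem \ref{thm:lp} would give $(N+1)N\eta\geq N+1$, which is false. For $n=N$, it gives the equality in (\ref{eq:sum}). Hence $\sum_{i\neq j}f(t_{ij})\geq0$, so the negative terms of this sum weigh no more than the positive ones, whose total is at most $N^2\eta$.
\end{proof}

Given a $(d,N,s+\varepsilon)$-code, define its \emph{rounded matrix} $B=(b_{ij})$ as follows. Put $b_{ii}=1$, and for $i\neq j$ let $b_{ij}=b_{ji}$ be a root of $f$ in $[-1,s]$ nearest to $t_{ij}$. Such roots exist by (\ref{eq:sum}) with $\varepsilon=\eta=0$.

\begin{lemma}\label{lem:round}
Let $m$ be the largest multiplicity of a root of $f$. For small $\varepsilon>0$, no $(d,N+1,s+\varepsilon)$-code exists, the rounded matrix $B$ of any $(d,N,s+\varepsilon)$-code is the Gram matrix of a $(d,N,s)$-code, and $\|G-B\|=O(\varepsilon^{1/m})$ uniformly in the code.
\end{lemma}

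\begin{proof}
Lemma \ref{lem:sum} applies with $\eta=O(\varepsilon)$. Fix $\varepsilon_0>0$ such that $f$ has no root in $(s,s+\varepsilon_0]$. For $t\in[-1,s+\varepsilon_0]$, the distance from $t$ to the nearest root in $[-1,s]$ is $O(|f(t)|^{1/m})$. So (\ref{eq:sum}) gives $\|G-B\|=O(\varepsilon^{1/m})$.

The Gram matrices of $N$ unit vectors in $\R^d$ form a compact set. There are finitely many candidates for $B$, and those outside this set have positive distance from it. Hence $B$ lies in the set when $\varepsilon$ is small. Its off-diagonal entries are at most $s$ by construction.
\end{proof}

\section{Stability of factorizations of Gram matrices}\label{sect:factor}

The next lemma is a version of a known estimate for the orthogonal Procrustes problem; see Tu, Boczar, Simchowitz, Soltanolkotabi and Recht \cite{Tu}.

\begin{lemma}\label{lem:factor}
Let $X,Y$ be real $d\times N$ matrices and let $\lambda>0$. If $YY^T-\lambda I$ is positive semi-definite, then there is an orthogonal matrix $U$ with
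$$\|UX-Y\|^2\leq\frac2\lambda\,\|X^TX-Y^TY\|^2.$$
\end{lemma}

\begin{proof}
By the polar decomposition, we may replace $X$ by some $UX$ so that $XY^T$ is symmetric and positive semi-definite. Put $V=X+Y$ and $W=X-Y$. Then $2(X^TX-Y^TY)=V^TW+W^TV$, and so
$$2\|X^TX-Y^TY\|^2=\tr(W^TVV^TW)+\tr\big((WV^T)^2\big).$$
The first term is at least $\lambda\|W\|^2$, because $VV^T=XX^T+2XY^T+YY^T$. The second is non-negative, because $WV^T=XX^T-YY^T$ is symmetric.
\end{proof}

We will also use that the spherical distance between unit vectors $x,y$ is at most $\frac\pi2\|x-y\|$.

\begin{proof}[Proof of Theorem \ref{thm:weak}]
By Lemma \ref{lem:round}, $B=Y^TY$ for a $(d,N,s)$-code $Y$. This code spans $\R^d$. Indeed, if $s\geq0$, a unit vector orthogonal to $Y$ could be added to it, contrary to Lemma \ref{lem:sum}. If $s<0$, then $N$ vectors with pairwise negative dot products span a space of dimension at least $N-1\geq d$. Now apply Lemma \ref{lem:factor}, with $\lambda$ the least positive eigenvalue occurring among the finitely many possible $B$.
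\end{proof}

\noindent{\bf Remark } If $N\leq d$, every $t\in[-\frac1{N-1},s]$ is the common dot product of some $(d,N,s)$-code, and hence a root of $f$. So $s=-\frac1{N-1}$ and the code is a regular simplex. Lemma \ref{lem:round} with $f=1+(N-1)t$ gives $\|G-B\|=O(\varepsilon)$. The standard operator norm inequality $\|G^{1/2}-B^{1/2}\|_{\rm op}^2\leq\|G-B\|_{\rm op}$ then gives stability of order $\sqrt\varepsilon$. Thus Theorem \ref{thm:weak} remains true for $N\leq d$ if $m\geq2$. It fails for $m=1$, as two points with dot product $-1+\varepsilon$ show.

\section{Stability of the $(8,240,1/2)$- and $(24,196560,1/2)$-codes}\label{sect:main}

Let $(d,N,k)$ be $(8,240,56)$ or $(24,196560,4600)$. Each point of the $(d,N,1/2)$-code has dot product $1/2$ with exactly $k$ others \cite[Chapter 14]{CS}. The code is Delsarte-tight with the classical polynomial \cite{OS,Lev79}, which for $d=8$ and $d=24$, respectively, is
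\begin{align*}
f&=\tfrac{320}{3}(t+1)(t+\tfrac12)^2t^2(t-\tfrac12)=1+8Q_1+25Q_2+\ldots,\\
f&=\tfrac{1490944}{15}(t+1)(t+\tfrac12)^2(t+\tfrac14)^2t^2(t-\tfrac14)^2(t-\tfrac12)
=1+24Q_1+\tfrac{3289}{17}Q_2+\ldots.
\end{align*}
(These expansions are often printed in terms of Jacobi polynomials, which are positive multiples of the $Q_l$.) Put $a=f'(1/2)$ and $\gamma=k/(2N)$. Then $a=N/6$ and $a\gamma=14/3$ for $d=8$, while $a=N/150$ and $a\gamma=46/3$ for $d=24$. In both cases
\begin{equation}\label{eq:f1}
a\gamma\leq f_1.
\end{equation}

We first record how $f$ behaves near its roots.

\begin{lemma}\label{lem:f}
For $t\in[0,1]$,
\begin{equation}\label{eq:taylor}
f(t)\leq a(t-\tfrac12)+180N(t-\tfrac12)^2.
\end{equation}
If $t\in[-1,1]$ and $b$ is a root of $f$ nearest to $t$, then
\begin{equation}\label{eq:roots}
(t-b)^2\leq 6|f(t)|,\qquad\mbox{and}\qquad |t-b|\leq|f(t)|\ \mbox{ if } b=\tfrac12.
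\end{equation}
\end{lemma}

\begin{proof}
Write $f=N\prod_\beta\frac{t-\beta}{1-\beta}$, with at most $10$ factors. On $[0,1]$ each factor has absolute value at most $1$ and slope at most $2$. So $|f''|\leq 10\cdot9\cdot4N$ there, and (\ref{eq:taylor}) follows from Taylor's formula.

Let $\nu$ be the multiplicity of $b$. Every other root $\beta$ satisfies $|t-\beta|\geq|b-\beta|/2$, and hence
$$|f(t)|\geq 2^{\nu-\deg f}\,\frac{|f^{(\nu)}(b)|}{\nu!}\,|t-b|^\nu.$$
In increasing order of $b$, the numbers $|f^{(\nu)}(b)|/\nu!$ are $40,\frac{40}3,\frac{40}3,40$ for $d=8$, and $32760$, $\frac{2184}5$, $\frac{273}5$, $\frac{728}{15}$, $273$, $\frac{6552}5$ for $d=24$. So the coefficient of $|t-b|^\nu$ is at least $1$ at the simple roots and at least $1/6$ at the double roots. As $|t-b|\leq1$, this gives (\ref{eq:roots}).
\end{proof}

From now on $0<\varepsilon\leq N^{-7}$. By (\ref{eq:taylor}), Lemma \ref{lem:sum} applies with $\eta=N\varepsilon/2$. Hence no $(d,N+1,1/2+\varepsilon)$-code exists. Fix a $(d,N,1/2+\varepsilon)$-code $X$, with Gram matrix $G$ and rounded matrix $B$. It satisfies
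\begin{equation}\label{eq:lp}
f_1M_1+f_2M_2\leq\sum_{i\neq j}f(t_{ij})\leq\sum_{i\neq j}|f(t_{ij})|\leq N^3\varepsilon.
\end{equation}

For sufficiently small $\varepsilon$, the next lemma also follows from the compactness argument of Lemma \ref{lem:round}. We use integrality instead, to reach the explicit range of $\varepsilon$; compare the rounding of lattice Gram matrices in \cite{BRR}.

\begin{lemma}\label{lem:exact}
There is a $(d,N,1/2)$-code $Y$ with $Y^TY=B$ and $YY^T=\lambda I$, where $\lambda=N/d$.
\end{lemma}

\begin{proof}
Put $D=G-B$ and $\theta=\sqrt6\,N^{-2}$. By (\ref{eq:roots}) and (\ref{eq:lp}),
$$\|D\|^2\leq\theta^2\qquad\mbox{and}\qquad
\|XX^T-\lambda I\|^2=\sum_{i,j}t_{ij}^2-\frac{N^2}d=\frac{d-1}d\,M_2\leq\theta^2.$$
Therefore each entry of
$$B^2-\lambda B=X^T(XX^T-\lambda I)X-GD-DB+\lambda D$$
has absolute value at most $(1+2N+\lambda)\theta\leq3N\theta<1/16$. These entries lie in $\frac1{16}\Z$, since $\lambda$ and all $4b_{ij}$ are integers. So $B^2=\lambda B$, and $B/\lambda$ is an orthogonal projection of trace $d$. Thus $B=Y^TY$ for a $d\times N$ matrix $Y$ with $YY^T=\lambda I$. Finally, $b_{ii}=1$ and $b_{ij}\leq1/2$ for $i\neq j$.
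\end{proof}

Let $P$ be the set of pairs $(i,j)$ with $b_{ij}=1/2$, and let $P'$ be the set of the remaining pairs with $i\neq j$. By \cite{BS}, $Y$ is isometric to the $E_8$ or Leech code, so $|P|=kN$. The following inequality is the key step.

\begin{lemma}\label{lem:key}
We have $\displaystyle\sum_{P}(t_{ij}-\tfrac12)\leq\gamma M_1$.
\end{lemma}

\begin{proof}
For $d=8$, let
\begin{align*}
g&=\gamma+\tfrac43(16t-9)(t+1)(t+\tfrac12)\,t\\
&=\tfrac{35}{12}Q_2+14Q_3+\tfrac{56}5Q_4,
\end{align*}
and for $d=24$, let
\begin{align*}
g&=\gamma+\tfrac{64}9(232t-117)(t+1)(t+\tfrac12)(t+\tfrac14)\,t\,(t-\tfrac14)\\
&=\tfrac{1495}{756}Q_2+\tfrac{230}9Q_3+\tfrac{159850}{819}Q_4+\tfrac{10120}9Q_5+\tfrac{6670}7Q_6.
\end{align*}
In both cases $g-\gamma$ equals $k/2$ at $1$, equals $-1$ at $1/2$, and vanishes at the other roots of $f$. By Schoenberg's theorem for the code $Y$, the matrix $(g(b_{ij}))$ is positive semi-definite. So is $G$, and hence the trace of their product is non-negative:
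$$0\leq\sum_{i,j}g(b_{ij})\,t_{ij}=\gamma M_1+\frac{kN}2-\sum_Pt_{ij}.$$
Since $|P|=kN$, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:key}, (\ref{eq:f1}) and (\ref{eq:lp}),
$$a\sum_P(t_{ij}-\tfrac12)\leq f_1M_1\leq\sum_Pf(t_{ij})+\sum_{P'}f(t_{ij}).$$
On $P'$ we have $t_{ij}<1/2$, so $f(t_{ij})\leq0$. Therefore
\begin{equation}\label{eq:cancel}
\sum_{P'}|f(t_{ij})|\leq\sum_P\Big(f(t_{ij})-a(t_{ij}-\tfrac12)\Big)\leq180N\sum_P(t_{ij}-\tfrac12)^2,
\end{equation}
where (\ref{eq:taylor}) applies because $t_{ij}\geq1/4$ on $P$. The right-hand side involves only the simple root $1/2$, at which (\ref{eq:roots}) and (\ref{eq:lp}) give
$$\sum_P(t_{ij}-\tfrac12)^2\leq\Big(\sum_P|f(t_{ij})|\Big)^2\leq N^6\varepsilon^2.$$
Using (\ref{eq:roots}) on $P'$, we conclude that
$$\|G-B\|^2\leq\sum_P(t_{ij}-\tfrac12)^2+6\sum_{P'}|f(t_{ij})|\leq1081N^7\varepsilon^2.$$
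Lemma \ref{lem:factor} with $\lambda=N/d$ yields an orthogonal $U$ with
$$\|UX-Y\|\leq\sqrt{2162\,d}\;N^3\varepsilon\leq228N^3\varepsilon.$$
So the spherical distance between $Ux_i$ and $y_i$ is at most $\frac\pi2\cdot228N^3\varepsilon<400N^3\varepsilon$ for every $i$.
\end{proof}

\section{Stability of sharp codes}\label{sect:sharp}

The proof above rests on two numerical facts: inequality (\ref{eq:f1}) and the non-negativity of the coefficients of $g$. We now show that their analogues hold for every sharp code. The polynomial $f$ below is Levenshtein's, and the positivity of its coefficients is known \cite{Lev92,CK07}; we include the short verification.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
If $r=0$, the code is a regular simplex, and Theorem \ref{thm:weak} applies with $f=1+(N-1)t$. Let $r\geq1$. For each of the $r+1$ dot products $\alpha$ of the sharp code, let $Nk_\alpha$ be the number of pairs at which it occurs, and put $k=k_s$. Summing a polynomial $h$ over all pairs gives
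\begin{equation}\label{eq:quad}
N\int h\,d\mu=h(1)+\sum_\alpha k_\alpha h(\alpha)\qquad\mbox{if }\deg h\leq2r+1.
\end{equation}
If $h$ has degree $2r+2$ and negative leading coefficient, then (\ref{eq:quad}) holds with ``$\geq$'', because $M_{2r+2}\geq0$.

For $l\leq r$, the polynomial $(Q_l-Q_{l+1})/(1-t)$ has degree $l$ and positive leading coefficient, and it is orthogonal to all lower degrees with respect to $(1-t)\,d\mu$. By (\ref{eq:quad}), it is also an orthogonal polynomial for the measure with masses $k_\alpha(1-\alpha)>0$ at the $r+1$ points $\alpha\leq s$. Its zeros are therefore real and less than $s$, which shows that
\begin{equation}\label{eq:mono}
Q_0(s)>Q_1(s)>\ldots>Q_{r+1}(s).
\end{equation}

\emph{The polynomial $f$.} Let $p=\prod_{\alpha\neq s}(t-\alpha)$. By (\ref{eq:quad}),
\begin{align*}
N\int pQ_l\,d\mu&=p(1)+kp(s)Q_l(s)&&(l\leq r+1),\\
N\int(t-s)pQ_l\,d\mu&=(1-s)p(1)>0&&(l\leq r).
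\end{align*}
The first integral vanishes for $l=r+1$, so by (\ref{eq:mono}) it is positive for $l\leq r$. Thus the monic polynomials $p$ and $(t-s)p$ have positive Gegenbauer coefficients up to their degrees. It is classical that $Q_iQ_j$ is a non-negative combination of the $Q_l$, in which $Q_{i+j}$ occurs. Hence $f=c(t-s)p^2$, with $c>0$ chosen so that $f_0=1$, has $f_l>0$ for all $l\leq2r+1$. Also $f(1)=N$ by (\ref{eq:quad}), so the code is Delsarte-tight with polynomial $f$.

By Lemma \ref{lem:sum} with $\varepsilon=\eta=0$, every $(d,N,s)$-code has its dot products among the $\alpha$ and has $M_1=\ldots=M_{2r+1}=0$. Summing $p$ over its pairs shows that it also has exactly $kN$ pairs with dot product $s$.

\emph{The coefficient $f_1$.} Put $a=f'(s)>0$ and $\gamma=k(1-s)/N$. Integration by parts, followed by the inequality form of (\ref{eq:quad}), gives
$$\frac{d-1}d\,f_1=(d-1)\int tf\,d\mu=\int(1-t^2)f'\,d\mu\geq\frac{k(1-s^2)a}N=(1+s)a\gamma.$$
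The inequality $Q_2(s)<Q_1(s)$ means that $s>-1/d$. Hence $a\gamma\leq f_1$.

\emph{The polynomial $g$.} Let $g=\gamma+qp$, where $q$ is the linear polynomial with $q(1)p(1)=ks$ and $q(s)p(s)=-1$. By (\ref{eq:quad}) and (\ref{eq:mono}), we have $g_0=0$ and
$$N\int gQ_l\,d\mu=k\big(s-Q_l(s)\big)\geq0\qquad(1\leq l\leq r).$$
Moreover $g_{r+1}>0$, because
$$p(1)p(s)\big(q(1)-q(s)\big)=p(1)+kp(s)s=N\int pQ_1\,d\mu>0.$$
So all Gegenbauer coefficients of $g$ are non-negative.

Now take a $(d,N,s+\varepsilon)$-code with $\varepsilon$ small. By Lemma \ref{lem:round}, its rounded matrix $B$ is the Gram matrix of a $(d,N,s)$-code. Let $P$ consist of the $kN$ pairs with $b_{ij}=s$, and let $P'$ consist of the other pairs with $i\neq j$. As in Lemma \ref{lem:key}, the inequality $\sum g(b_{ij})t_{ij}\geq0$ reads $\sum_P(t_{ij}-s)\leq\gamma M_1$. Together with $a\gamma\leq f_1$ and (\ref{eq:sum}), this gives the analogue of (\ref{eq:cancel}):
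$$\sum_{P'}|f(t_{ij})|\leq\sum_P\big(f(t_{ij})-a(t_{ij}-s)\big)=O\Big(\sum_P(t_{ij}-s)^2\Big).$$
Since $s$ is a simple root of $f$, (\ref{eq:sum}) gives $t_{ij}-s=O(\varepsilon)$ on $P$. So $f(t_{ij})=O(\varepsilon^2)$ on $P'$. The other roots are double, and hence $\|G-B\|=O(\varepsilon)$. Lemma \ref{lem:factor} finishes the proof, as it did for Theorem \ref{thm:weak}.
\end{proof}

\end{document}
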